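\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Refraction and reflection of slowly varying gKdV solitons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53, 35Q51; Secondary 37K40}
\keywords{gKdV equations, soliton dynamics, slowly varying medium, virial estimate}

\begin{document}

\begin{abstract}
We consider the solution of
$$
u_t+(u_{xx}-\la u+a(\ve x)u^m)_x=0,\qquad m=2,3,4,\quad 0<\la<1,
$$
which is a pure soliton as $t\to-\infty$, when $a$ increases from $1$ to $2$ and $\ve$ is small. Mu\~noz proved that the soliton is refracted for $\la$ below an explicit number $\tilde\la$ and reflected for $\la$ above it, up to a nonzero defect of size $O(\ve^{1/2})$ in $H^1$.

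We give a short proof of this theorem, including asymptotic stability and the bounds on the final scaling. It uses neither an approximate solution nor a reduced dynamical system, and one estimate covers all times and both regimes. The same estimate shows that the defect has exact order $\ve^{1/2}$, and that for $\la=\tilde\la$ the soliton is refracted, with a final velocity of order $\ve^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the motion of a soliton for the generalized Korteweg-de Vries (gKdV) equation
\be\label{eq}
u_t+(u_{xx}-\la u+a(\ve x)u^m)_x=0\quad\hbox{in }\R_t\times\R_x,\qquad m\in\{2,3,4\},\quad 0<\la<1,
\ee
where $\ve>0$ is small. When $a\equiv1$, the solitons are the solutions $Q_c(x-x_0-(c-\la)t)$, $c>0$, where
$$
Q_c(y):=c^{\frac1{m-1}}Q(\sqrt c\,y),\qquad
Q(y):=\Big[\frac{m+1}2\sech^2\Big(\frac{m-1}2y\Big)\Big]^{\frac1{m-1}},\qquad Q_c''-cQ_c+Q_c^m=0 .
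$$
Their direction of motion is given by the sign of $c-\la$. A medium which lowers $c$ may therefore send a soliton back.

Equations of this kind model long waves over an uneven bottom. Formal and numerical studies by Kaup, Knickerbocker and Newell \cite{KaN,KnN} predict that the soliton adjusts to the medium and leaves behind a low, long \emph{shelf}. For slowly varying linear potentials, rigorous results on long finite time intervals are due to Dejak and Sigal \cite{DS} and to Holmer \cite{H}. The description of (\ref{eq}) for all time is the work of Mu\~noz \cite{Mu1,Mu2,Mu3}, whose framework we adopt.

\medskip
\noindent{\bf Setting and hypotheses.} We suppose that $a\in C^3(\R)$ and that, for some $K,\gamma>0$,
\be\label{hyp}
\begin{cases}
a'>0,\quad a(-\infty)=1,\quad a(+\infty)=2,\\
|a^{(k)}(r)|\le Ke^{-\gamma|r|}\ \ (k=1,2,3),\qquad |(a^{1/m})'''|\le K(a^{1/m})'.
\end{cases}
\ee
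With $a_\ve(x):=a(\ve x)$, the mass and the energy are
$$
M[u]:=\frac12\int u^2,\qquad E_a[u]:=\int\Big(\frac12u_x^2+\frac\la2u^2-\frac{a_\ve}{m+1}u^{m+1}\Big).
$$
Only the energy is conserved. Throughout, $u\in C(\R,H^1(\R))$ is a solution of (\ref{eq}) such that
\be\label{in}
\lim_{t\to-\infty}\|u(t)-Q(\cdot-(1-\la)t)\|_{H^1(\R)}=0 .
\ee
For small $\ve$ there is exactly one such solution \cite{Mu1}. No estimate from its construction will be used.

\subsection*{The final state} Set
$$
\la_0:=\frac{5-m}{m+3},\qquad \theta:=\frac1{m-1}-\frac14,\qquad q:=\frac2{m-1},\qquad g(c):=c^{2\theta}(\la-\la_0c).
$$
In a constant medium $a\equiv b$, the soliton $b^{-q/2}Q_c$ has energy $b^{-q}g(c)M[Q]$. In particular $E_a[u]=g(1)M[Q]$. Since
\be\label{gp}
g'(c)=2\theta c^{2\theta-1}(\la-c),
\ee
the function $g$ increases from $0$ to $g(\la)$ and then decreases to $-\infty$. For $\la\in(\la_0,1)$, the quantity
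$$
\Big(\frac{g(\la)}{g(1)}\Big)^{1-\la_0}=\la\Big(\frac{1-\la_0}{\la-\la_0}\Big)^{1-\la_0}
$$
decreases from $+\infty$ to $1$. It equals $2^{4/(m+3)}=2^{q(1-\la_0)}$ at exactly one point $\tilde\la$. Thus, for $0<\la<1$, we have $g(\la)\ge2^qg(1)$ if and only if $\la\le\tilde\la$. We may therefore define $(c_\infty,a_\infty)$ by
\be\label{cinf}
g(c_\infty)=a_\infty^q\,g(1),\qquad
\begin{cases}
a_\infty=2,\ \ c_\infty\ge\la,&\hbox{if }\la\le\tilde\la\quad\hbox{(\emph{refraction})},\\
a_\infty=1,\ \ 0<c_\infty<\la,&\hbox{if }\la>\tilde\la\quad\hbox{(\emph{reflection})}.
\end{cases}
\ee
These are the parameters of \cite{Mu1,Mu2}. Note that $\la<c_\infty<1$ when $\la_0<\la<\tilde\la$, and that $c_\infty=\la$ only when $\la=\tilde\la$.

\subsection*{Main Results} In the two statements below, $\pm$ stands for $+$ if $\la<\tilde\la$ and for $-$ if $\la>\tilde\la$.

\begin{thm}[Refraction and reflection]\label{T1}
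Assume (\ref{hyp}), and fix $m\in\{2,3,4\}$, $0<\la<1$ and $\beta>-\la$. There are $K,\ve_0>0$ with the following property. For $0<\ve<\ve_0$, there exist $c^+,\tilde T>0$ and a smooth function $\rho$ such that
$$
w^+(t):=u(t)-a_\infty^{-1/(m-1)}Q_{c^+}(\cdot-\rho(t))
$$
satisfies:
\begin{enumerate}
\item \emph{Stability.} For all $t\ge\tilde T$,
\be\label{stab}
\|w^+(t)\|_{H^1(\R)}+|\rho'(t)-c_\infty+\la|+|c^+-c_\infty|\le K\ve^{1/2}.
\ee
If $\la\ne\tilde\la$, one can take $\tilde T=K\ve^{-1}|\log\ve|$.
\item \emph{Asymptotic stability.} As $t\to+\infty$, $\|w^+(t)\|_{H^1(x>\beta t)}\to0$ and $\rho'(t)\to c^+-\la$.
\item \emph{Final scaling.} If $\la\ne\tilde\la$, then
\be\label{scal}
\frac1K\limsup_{t\to+\infty}\|w^+(t)\|_{H^1(\R)}^2\le\Big(\frac{c^+}{c_\infty}\Big)^{\pm2\theta}-1\le K\ve .
\ee
\end{enumerate}
\end{thm}

\begin{thm}[Sharp inelasticity]\label{T2}
In Theorem \ref{T1} one also has
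\be\label{low}
\liminf_{t\to+\infty}\|w^+(t)\|_{H^1(\R)}\ge\frac1K\ve^{1/2}.
\ee
Moreover, $\pm(c^+-c_\infty)\ge\ve/K$ if $\la\neq\tilde\la$, and $c^+-\tilde\la\ge\ve^{1/2}/K$ if $\la=\tilde\la$.
\end{thm}

\begin{rem}[Earlier results]
For $\la_0<\la<1$, $\la\ne\tilde\la$, Theorem \ref{T1} is due to Mu\~noz \cite[Theorems 1.3 and 1.4]{Mu2}, and the range $\la\le\la_0$ is treated in \cite{Mu1}. Theorem \ref{T2} contains \cite[Theorem 1.5]{Mu2}, which says that $w^+(t)$ does not tend to zero. The lower bound obtained later in \cite{Mu3} is of order $\ve^{1+\delta}$, $\delta>0$. The gap between that bound and (\ref{stab}), and the case $\la=\tilde\la$, are listed there as open problems. We know of no earlier solution of either.
\end{rem}

\begin{rem}[Comparison of the proofs]
The proof in \cite{Mu1,Mu2} studies a system of ODEs for the parameters, builds correctors which are not in $L^2$, truncates them, and compares $u$ with the resulting approximate solution during the interaction. Large times require two further stability theorems, one for each regime, and inelasticity requires a decay argument. None of these steps appears below. We quote only the local Cauchy theory and the positivity of two quadratic forms attached to the constant coefficient equation (Lemma \ref{pos}), all of which the original proof also uses.
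\end{rem}

\noindent{\bf Main ideas in the proof.} We write $u=R+z$, where $R$ is the exact soliton of the medium frozen at the position $\rho(t)$. We let $h:=\ve a'(\ve\rho)$ be the slope of the medium at that point. The last condition in (\ref{hyp}) has two consequences. Every error caused by the medium near the soliton contains the factor $h$. Also $\int h\,dt\le K$, \emph{whatever the trajectory is}, because $h$ is controlled by the rate of decrease of a weighted mass. A virial estimate and an energy estimate then give, on any time interval $J$ of length at least one,
$$
\sup_J\|z\|_{H^1}^2\le K\inf_J\|z\|_{H^1}^2+K\ve\int_Jh .
$$
Taking $J=\R$ proves stability before we know where the soliton goes. The alternative between refraction and reflection is then read from the graph of $g$. For the lower bound, we test the equation against one slowly varying function to find a time at which $\|z\|_{H^1}\gtrsim\ve^{1/2}$. The same inequality, on a half-line, shows that this defect persists.

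Several ingredients are borrowed. Combining an energy estimate with the Martel-Merle virial estimate \cite{MM1,MM2} around an uncorrected soliton is the method of Holmer \cite{H}, who credits notes of Perelman. His result is for KdV with a linear potential and times $O(\ve^{-1}|\log\ve|)$. Weinstein's functional \cite{We} with moving parameters is used in \cite{FGJS,DS}. The decreasing mass and the energy balance (\ref{cinf}) come from \cite{Mu1,Mu2}, and monotonicity formulas for the remainder from \cite{MM3}. That the shelf compensates the variation of $\int R$ is the classical picture of \cite{KaN,KnN}, and the conservation of $\int u$ is also behind the inelasticity proof in \cite{Mu1}. Recently Holmer and Malik \cite{HM} used modulation, action and virial estimates, together with flux identities, to obtain upper and lower bounds of order $\ve^{1/2}$ for gray solitons of a forced Gross-Pitaevskii equation, at times of order $\ve^{-1}$. This is the closest result to (\ref{low}) that we know.

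\medskip
\noindent{\bf Notation.} We write $\|\cdot\|$ for the norm of $H^1(\R)$. Integrals without a domain are in space, over $\R$. The positive constants $K$ (large) and $\nu$ (small) may vary from line to line and never depend on $\ve$, which is always assumed small. The symbol $o(1)$ refers to $\ve\to0$.

\medskip
\noindent{\bf Plan of this work.} Section \ref{S2} collects the tools. The main estimate is proved in Section \ref{S3}. Section \ref{S4} describes the trajectory and the remainder for large times, and Section \ref{S5} concludes.

\section{Preliminaries}\label{S2}

\subsection{The potential}

\begin{lem}\label{pot}
One has $|a''|\le Ka'$ and $a'\le K(2-a)$ on $\R$.
\end{lem}

\begin{proof}
Let $p:=(a^{1/m})'>0$. By (\ref{hyp}), $n:=p'/p$ satisfies $n'\le K-n^2$ on $\R$. If $n<-\sqrt K$ at some point, then $n$ blows up at a finite point to its right. If $n>\sqrt K$, the same happens to its left. Hence $|p'|\le\sqrt Kp$. As $a'=ma^{1-1/m}p$ is bounded, the first inequality follows. Integrating it over $[r,+\infty)$ gives the second.
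\end{proof}

\subsection{The Cauchy problem and weighted masses}

Equation (\ref{eq}) is locally well-posed in $H^1$, with continuous dependence on the data, persistence of $H^3$ regularity and conservation of $E_a$. This follows from the contraction argument of \cite{KPV}; see \cite[Proposition 2.1]{Mu1}. As usual, we compute with $H^3$ solutions. Once integrated in time, the estimates that we retain involve only quantities which are continuous on $H^1$, so they pass to $H^1$ solutions by approximation on compact time intervals.

If $v_t+(v_{xx}-\la v+a_\ve v^m)_x=f$ and $\omega(t,x)$ is a bounded weight with bounded derivatives, integration by parts gives Kato's identity \cite{Ka}:
\be\label{kato}
\begin{split}
\frac d{dt}\int\omega v^2={}&-3\int\omega_xv_x^2+\int(\omega_t-\la\omega_x+\omega_{xxx})v^2\\
&+\frac2{m+1}\int(ma_\ve\omega_x-a_\ve'\omega)v^{m+1}+2\int\omega vf .
\end{split}
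\ee
Here $a_\ve'(x)=\ve a'(\ve x)$. For Mu\~noz's weight $\omega=a_\ve^{1/m}$ the nonlinear term vanishes, and $|\omega_{xxx}|\le K\ve^2\omega_x$ by (\ref{hyp}). Therefore
\be\label{mono}
\frac d{dt}\int a_\ve^{1/m}v^2\le-\nu\int a_\ve'v^2+K\int|vf| .
\ee

\subsection{Spectral properties}

Fix $0<c_1<1<c_2$ such that
\be\label{c12}
g(c_1),\,g(c_2)\notin\{b^qg(1):1\le b\le2\}.
\ee
This is possible because the set on the right is either $\{0\}$ or a compact interval not containing $0$, while $g(c)\to0^+$ as $c\to0$ and $g(c)\to-\infty$ as $c\to\infty$. For $c\in[c_1,c_2]$, let
$$
V:=mQ_c^{m-1},\qquad\mathcal L:=-\partial_y^2+c-V,\qquad\Gamma(w):=2(m-3)\frac{\int wQ_c^m}{\int Q_c^2}.
$$
The equation of $Q_c$ gives
\be\label{ids}
\mathcal LQ_c'=0,\qquad\mathcal L(yQ_c)'=-(m-3)Q_c^m-2cQ_c,\qquad\int Q_c^{m+1}=\frac{2(m+1)c}{m+3}\int Q_c^2,
\ee
and $\int Q_c^2=c^{2\theta}\int Q^2$. The virial form associated with a weight $\psi(y)$ is
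$$
\mathcal V_\psi[w]:=\int\big[3\psi'w_y^2+(c\psi'-\psi'''-\psi'V+\psi V')w^2\big]-2\Gamma(w)\int\psi Q_c'w .
$$
We write $\mathcal V_y$ when $\psi(y)=y$.

\begin{lem}[Weinstein; Martel and Merle]\label{pos}
Let $m\in\{2,3,4\}$ and $c\in[c_1,c_2]$. If $w\in H^1(\R)$ satisfies
\be\label{orth}
\int wQ_c=\int w\,yQ_c=0,
\ee
then $\int(w_y^2+cw^2-Vw^2)\ge\nu\|w\|^2$ and $\mathcal V_y[w]\ge\nu\|w\|^2$.
\end{lem}

Both bounds reduce to $c=1$ by scaling. The first is in \cite{We}, with $Q_c'$ in place of $yQ_c$; the two versions are equivalent since $\mathcal LQ_c'=0$ and $\int yQ_cQ_c'\neq0$. The second is \cite[Proposition 6]{MM1}, restated as \cite[Proposition 3]{MM2}. We localize it in the manner of \cite{MM2}.

\begin{lem}\label{loc}
There is $A\ge4/\sqrt{c_1}$ such that, with $\zeta(y):=\sech(y/A)$ and $\psi(y):=A\tanh(y/A)$,
$$
\mathcal V_\psi[z]\ge\nu\int\zeta^2(z_y^2+z^2)
$$
for all $c\in[c_1,c_2]$ and all $z\in H^1(\R)$ satisfying (\ref{orth}).
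\end{lem}

\begin{proof}
Let $w:=\zeta z$. We have $\psi'=\zeta^2$ and $\int\zeta^2z_y^2=\int w_y^2+\int(\zeta''/\zeta)w^2$. Moreover,
$$
\Big|\frac{\zeta''}\zeta\Big|+\Big|\frac{\psi'''}{\psi'}\Big|\le\frac K{A^2},\qquad
\Big|\frac1\zeta-1\Big|+\Big|\frac\psi\zeta-y\Big|+\Big|\frac\psi{\zeta^2}-y\Big|\le\frac K{A^2}(1+|y|^3)e^{2|y|/A},
$$
with $K$ independent of $A$. Since $Q_c+|Q_c'|\le Ke^{-\sqrt{c_1}|y|}$, it follows that $\mathcal V_\psi[z]=\mathcal V_y[w]+O(A^{-2}\|w\|^2)$, and that $\int wQ_c$ and $\int wyQ_c$ are $O(A^{-2}\|w\|)$. Apply Lemma \ref{pos} to the $L^2$ projection of $w$ on the subspace (\ref{orth}), and take $A$ large.
\end{proof}

From now on $A$, $\zeta$ and $\psi$ are fixed.

\section{Description of the interaction for all time}\label{S3}

Given parameters $c(t)$ and $\rho(t)$, we set
$$
y:=x-\rho,\qquad\bar a:=a(\ve\rho),\qquad h:=\ve a'(\ve\rho),\qquad R:=\bar a^{-1/(m-1)}Q_c(y),\qquad z:=u-R .
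$$
Thus $R_{xx}-cR+\bar aR^m=0$ and $0<h\le K\ve$. The functions $Q_c,V,\zeta,\psi$ are evaluated at $y$. We measure $z$ near the soliton and in the region where the medium varies by
$$
N^2:=\int\zeta^2(z_x^2+z^2),\qquad D:=\int a_\ve'z^2 .
$$

\begin{prop}[Main estimate]\label{main}
There are $C^1$ functions $c:\R\to[c_1,c_2]$ and $\rho:\R\to\R$ such that $z$ satisfies (\ref{orth}) at all times,
\be\label{start}
|c(t)-1|+|\rho(t)-(1-\la)t|+\|z(t)\|\to0\quad\hbox{as }t\to-\infty,
\ee
and, for every interval $J\subset\R$ of length at least one,
\be\label{key}
\sup_J\|z\|^2+\int_JN^2\le K\inf_J\|z\|^2+K\ve\int_Jh .
\ee
In addition,
\be\label{glob}
\int_\R h\,dt\le K,\qquad\sup_\R\|z\|^2+\int_\R N^2dt\le K\ve,\qquad\sup_\R|g(c)-\bar a^qg(1)|\le K\ve .
\ee
\end{prop}

The proof occupies the rest of this section.

\subsection{Modulation}

For fixed $u$, the Jacobian matrix of $(c,\rho)\mapsto(\int zQ_c,\int zyQ_c)$ is
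$$
-\bar a^{-q/2}\Big(\int Q_c^2\Big)\operatorname{diag}\Big(\frac\theta c,\frac12\Big)+O(\ve+\|z\|).
$$
By (\ref{in}) and the implicit function theorem, there are $C^1$ parameters, defined near $t=-\infty$, for which (\ref{orth}) and (\ref{start}) hold. Let $\delta>0$ be small, and let $(-\infty,T^*)$ be the maximal interval on which they continue with
$$
c_1<c<c_2,\qquad\|z\|<\delta .
$$
We work on this interval, with $\ve\le\delta$. Until $\delta$ is fixed, no constant depends on $\delta$ or $T^*$.

By Lemma \ref{pot}, $e^{-K\ve|y|}\le a_\ve'(x)/h\le e^{K\ve|y|}$. Consequently
\be\label{taylor}
|a_\ve'-h|+|a_\ve-\bar a-hy|\le K\ve h(1+y^2)e^{K\ve|y|}.
\ee
The growing factors are harmless in any term containing $R$, because $R+|R_x|\le K\zeta^4$.

\begin{lem}[Integrability of the slope]\label{slope}
Let $\hat M(t):=\int a_\ve^{1/m}u^2$. For $s<t<T^*$,
\be\label{clock}
\int_s^th\le K\big(\hat M(s)-\hat M(t)\big)\le K .
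\ee
\end{lem}

\begin{proof}
For $|y|\le1$ we have $u\ge\nu$ and $a_\ve'\ge\nu h$. Apply (\ref{mono}) with $v=u$ and $f=0$.
\end{proof}

Let $\ell:=\rho'-c+\la$. Substituting $u=R+z$ in (\ref{eq}) gives
\be\label{eqz}
z_t+(z_{xx}-\la z+a_\ve z^m)_x=f:=\ell R_x-c'\partial_cR+\frac{h\rho'}{(m-1)\bar a}R-(Vz+G)_x,
\ee
where
$$
G:=(a_\ve-\bar a)(u^m-z^m)+\bar a\sum_{k=2}^{m-1}\binom mkR^{m-k}z^k .
$$

\begin{lem}[Parameters and source term]\label{mod}
One has
\be\label{par}
|c'|\le K(h+N^2),\qquad|\ell|+\|f/\zeta\|_{L^2}\le K(h+N).
\ee
More precisely, $f=\Gamma(z)Q_c'-(Vz)_x+f_1$ with $\|f_1/\zeta\|_{L^2}\le K(h+\delta N)$.
\end{lem}

\begin{proof}
Every term of $G$ contains a factor $R$. By (\ref{taylor}), $|G_x|\le K\zeta^2[h+(h+|z|)(|z|+|z_x|)]$, so that
\be\label{G}
\|G_x\|_{L^1}\le K(h+N^2),\qquad\|G_x/\zeta\|_{L^2}\le K(h+\delta N).
\ee
Let $\varphi$ be $Q_c$ or $yQ_c$. Differentiating $\int z\varphi=0$ and using (\ref{eqz}), we get
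\begin{align*}
\int(c'\partial_cR-\ell R_x)\varphi+\int z\mathcal L\varphi'
&=\int z(c'\partial_c\varphi-\ell\varphi')+\int a_\ve z^m\varphi'+\int\Big(\frac{h\rho'R}{(m-1)\bar a}-G_x\Big)\varphi\\
&=O\big((|c'|+|\ell|)(h+N)+h+N^2\big).
\end{align*}
By parity, (\ref{ids}) and (\ref{orth}), the left side equals $\theta c^{-1}\bar a^{-q/2}c'\int Q_c^2$ for $\varphi=Q_c$. For $\varphi=yQ_c$ it equals $\frac12(\bar a^{-q/2}\ell-\Gamma(z))\int Q_c^2$. As $|\Gamma(z)|\le KN$ and $h+N\le K\delta$, we first obtain $|c'|+|\ell|\le K(h+N)$, and then
$$
|c'|+|\bar a^{-q/2}\ell-\Gamma(z)|\le K(h+N^2).
$$
Together with (\ref{G}), this gives the bounds on $f_1$ and $f$.
\end{proof}

In particular $|\rho'|\le K$, and so, by Lemma \ref{pot},
\be\label{slow}
\Big|\frac{d\bar a}{dt}\Big|\le Kh,\qquad\Big|\frac{dh}{dt}\Big|\le K\ve h .
\ee

\subsection{Virial estimate}

\begin{lem}\label{vir}
For every interval $J\subset(-\infty,T^*)$,
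$$
\int_J(N^2+D)\le K\sup_J\|z\|^2+K\ve\int_Jh .
$$
\end{lem}

\begin{proof}
Apply (\ref{kato}) to $z$ with $\omega=\psi(y)$, for which $\omega_t-\la\omega_x=-(c+\ell)\psi'$. Since $-2\int\psi z(Vz)_x=\int(\psi'V-\psi V')z^2$, Lemmas \ref{mod} and \ref{loc} give
\begin{align*}
\frac d{dt}\int\psi z^2&=-\mathcal V_\psi[z]-\ell\int\zeta^2z^2+\frac2{m+1}\int(ma_\ve\zeta^2-a_\ve'\psi)z^{m+1}+2\int\psi zf_1\\
&\le-\nu N^2+K\delta(N^2+D)+KhN .
\end{align*}
By (\ref{mono}) and (\ref{par}), we also have
$$
\frac d{dt}\int a_\ve^{1/m}z^2\le-\nu D+K(N^2+h^2).
$$
Add to the first inequality a small fixed multiple $\nu_1$ of the second. For $\delta$ small,
$$
\frac d{dt}\int(\psi+\nu_1a_\ve^{1/m})z^2\le-\nu(N^2+D)+Kh^2 .
$$
The weight is bounded and $h^2\le K\ve h$, so it remains to integrate over $J$.
\end{proof}

\subsection{Energy functional}

The soliton $R$ is a critical point, with Hessian $\mathcal L$, of the frozen action
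$$
\mathcal S[v]:=\int\Big(\frac12v_x^2+\frac c2v^2-\frac{\bar a}{m+1}v^{m+1}\Big),\qquad\mathcal S[R]=(1-\la_0)\bar a^{-q}c^{2\theta+1}M[Q].
$$
Define
$$
W:=E_a[u]+(c-\la)M[u]-\mathcal S[R].
$$
By (\ref{orth}), $M[u]=M[R]+M[z]$. Since $E_a[u]=g(1)M[Q]$, we have the exact identity
\be\label{bal}
W=\big(g(1)-\bar a^{-q}g(c)\big)M[Q]+(c-\la)M[z].
\ee

\begin{lem}\label{en}
The functional $W$ satisfies
\begin{gather}
\nu\|z\|^2-K\ve h\le W\le K\|z\|^2+K\ve h,\label{coer}\\
|W'|\le Kh\|z\|^2+K\delta(N^2+D)+K\delta^{-1}\ve h.\label{Wp}
\end{gather}
\end{lem}

\begin{proof}
We use (\ref{taylor}) and the bound $|u^{m+1}-R^{m+1}|\le K(R|z|+|z|^3)$. Since $\int yR^{m+1}=0$,
\begin{align*}
W&=\mathcal S[u]-\mathcal S[R]-\frac1{m+1}\int(a_\ve-\bar a)u^{m+1}\\
&=\frac12\int(z_x^2+cz^2-Vz^2)+O(\ve h+h\|z\|+\|z\|^3).
\end{align*}
Lemma \ref{pos} now gives (\ref{coer}). Next, (\ref{kato}) with $\omega=1$, and the value of $\mathcal S[R]$ combined with (\ref{ids}), yield
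$$
\frac d{dt}M[u]=-\frac1{m+1}\int a_\ve'u^{m+1},\qquad\frac d{dt}\mathcal S[R]=c'M[R]-\frac{h\rho'}{m+1}\int R^{m+1}.
$$
The terms of order $h$ therefore cancel in $W'$:
$$
W'=c'M[z]-\frac{c-\la}{m+1}\int\big(a_\ve'u^{m+1}-hR^{m+1}\big)+\frac{\ell h}{m+1}\int R^{m+1}.
$$
The middle integral is $O(\ve h+hN+\delta D)$. We conclude with (\ref{par}) and $hN\le\delta N^2+K\delta^{-1}\ve h$.
\end{proof}

\subsection{End of the proof of Proposition \ref{main}}

Let $J\subset(-\infty,T^*)$ have length at least one. Put $Z:=\sup_J\|z\|$ and $H:=\int_Jh$. By (\ref{slow}), $\sup_Jh\le KH$. For any $s,t\in J$, in either order, Lemmas \ref{en} and \ref{vir} give
$$
\|z(t)\|^2\le K\|z(s)\|^2+K\delta Z^2+K\delta^{-1}\ve H+K\Big|\int_s^th\|z\|^2\Big| .
$$
Since $H\le K$ by Lemma \ref{slope}, Gronwall's inequality removes the last term, at the cost of a larger $K$. Take the supremum in $t$ and the infimum in $s$, and fix $\delta$ so that $K\delta\le\frac12$. With Lemma \ref{vir}, this proves (\ref{key}) for such $J$.

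Now take $J=(-\infty,T^*)$, where $\inf_J\|z\|=0$. This gives the second bound of (\ref{glob}) on that interval. The first is (\ref{clock}), and the third follows from (\ref{bal}) and (\ref{coer}). For small $\ve$ we thus have $\|z\|\le\delta/2$, and by (\ref{c12}) the scaling $c$ stays at a fixed distance from $c_1$ and $c_2$. If $T^*$ were finite, then $c$ and $\rho$, whose derivatives are bounded, would have limits at $T^*$, and the implicit function theorem would continue them. Hence $T^*=+\infty$. \qed

\section{Large time behavior}\label{S4}

By (\ref{par}) and (\ref{glob}), the limit $c^+:=\lim_{t\to+\infty}c(t)$ exists, and for all $t$,
\be\label{vel}
\rho'=c-\la+O(\ve^{1/2}),\qquad|c'|\le K\ve,\qquad|c(t)-c^+|\le K\int_t^{+\infty}h+K\ve .
\ee

\subsection{Refraction or reflection}

\begin{lem}\label{alt}
One has $\lim_{t\to+\infty}\bar a(t)=a_\infty$ and $c^+=c_\infty+o(1)$. If $\la\le\tilde\la$, then $c(t)>\la$ for all $t$.
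\end{lem}

\begin{proof}
Let $\la\le\tilde\la$, so that $g(1)\le2^{-q}g(\la)$. If $c=\la$ at some time, then (\ref{bal}) gives at that time
$$
W\le(2^{-q}-\bar a^{-q})g(\la)M[Q]\le-\nu(2-\bar a).
$$
But (\ref{coer}) and Lemma \ref{pot} give $W\ge-K\ve^2(2-\bar a)$, a contradiction. Since $c(-\infty)=1$, the last assertion follows.

Now let $\la\in(0,1)$ be arbitrary. Consider the solutions $(c,b)$ of $g(c)=b^qg(1)$ with $b\in\{1,2\}$ and $c>0$, subject to $c\ge\la$ when $\la\le\tilde\la$. By (\ref{gp}) and (\ref{cinf}) there are exactly two, namely $P_-:=(1,1)$ and $P_+:=(c_\infty,a_\infty)$. By (\ref{glob}) and compactness, for each $\eta>0$ there is $L_\eta$ such that, for $\ve$ small depending on $\eta$,
\be\label{ends}
|\ve\rho(t)|\ge L_\eta\quad\Longrightarrow\quad(c,\bar a)(t)\hbox{ is within $\eta$ of $P_-$ or of $P_+$.}
\ee
The function $h$ is integrable and Lipschitz, so it tends to $0$ as $t\to+\infty$. Since $a'>0$, $\rho$ tends to $+\infty$ or to $-\infty$. Thus $(c,\bar a)$ has a limit, which is within $o(1)$ of $P_-$ or of $P_+$. In the first case $\rho\to-\infty$, whereas $\rho'>0$ for large $t$ by (\ref{vel}). So the second case holds.
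\end{proof}

\subsection{The time of interaction}

The next lemma is needed only for the size of $\tilde T$ and for Theorem \ref{T2}. Since $g'(1)\ne0$, for $b$ near $1$ the equation $g(C)=b^qg(1)$ has a smooth solution $C(b)$ with $C(1)=1$.

\begin{lem}\label{time}
There is $b_0\in(1,2)$, independent of $\ve$, such that the following holds.
\begin{enumerate}
\item For each $b\in(1,b_0]$ there is a first time $\tau_b$ at which $\bar a=b$. One has $|\tau_b|\le K_b/\ve$ and $c(\tau_b)=C(b)+O(\ve)$.
\item For each $\eta>0$ there is $K_\eta$ such that $\int_{|t|\ge K_\eta/\ve}h\,dt\le2\eta$ for $\ve$ small depending on $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $b_0$ close to $1$. By (\ref{start}), (\ref{glob}) and continuity, $c=C(\bar a)+O(\ve)$ and $\rho'\ge\frac12(1-\la)$ until $\bar a$ reaches $b_0$. Hence $\tau_b$ exists, and by (\ref{hyp}), $h(t)\le K\ve e^{-2\nu\ve(\tau_b-t)}$ for $t\le\tau_b$. From (\ref{par}), and (\ref{key}) on $(-\infty,t]$,
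$$
|\rho'(t)-1+\la|\le|\ell(t)|+\int_{-\infty}^t|c'|\le Ke^{-\nu\ve(\tau_b-t)}.
$$
So $|\rho(\tau_b)-(1-\la)\tau_b|\le K/\ve$ by (\ref{start}). As $\ve\rho(\tau_b)$ depends only on $b$, we get $|\tau_b|\le K_b/\ve$.

(2) We may assume that $\eta$ is small. Let $J_\eta$ be the interval of times $t$ such that both $\int_{-\infty}^th$ and $\int_t^{+\infty}h$ are at least $\eta$. It contains $\tau_{b_0}$, by (\ref{slow}) and because $\bar a(\pm\infty)\in\{1,2\}$. Since
$$
\hat M=\bar a^{1/m-q}c^{2\theta}\int Q^2+O(\ve^{1/2}),
$$
estimate (\ref{clock}) and Lemma \ref{alt} give
$$
\int_{-\infty}^th\le K|(c,\bar a)(t)-P_-|+o(1),\qquad\int_t^{+\infty}h\le K|(c,\bar a)(t)-P_+|+o(1).
$$
On $J_\eta$ the point $(c,\bar a)$ is therefore at distance at least $\nu\eta$ from $P_-$ and $P_+$. By (\ref{ends}), $|\ve\rho|$ is bounded there in terms of $\eta$, so that $h\ge\ve/K_\eta$. As $\int_\R h\,dt\le K$, the length of $J_\eta$ is $O(K_\eta/\ve)$. The claim follows from $|\tau_{b_0}|\le K/\ve$.
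\end{proof}

\subsection{Asymptotic stability}

\begin{lem}\label{as}
Fix $\beta>-\la$. For $\ve$ small, $\|z(t)\|_{H^1(x>\beta t)}+N(t)\to0$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Decreasing $\beta$, we may assume that $\beta<\frac12c_1-\la$. Fix $\sigma\in(-\la,\beta)$. By (\ref{vel}), $\rho'\ge\frac12c_1-\la>\beta$. In this proof the constants may depend on $\sigma$. Set
$$
\mathcal E:=z_x^2+\la z^2-\frac{2a_\ve}{m+1}z^{m+1}\ge z_x^2+\frac\la2z^2,\qquad\mu:=-z_{xx}+\la z-a_\ve z^m .
$$
Equation (\ref{eqz}) reads $z_t=\mu_x+f$. For a weight $\omega$, we have $\int\omega\mathcal E_t=2\int(\omega\mu-\omega_xz_x)z_t$, and hence
$$
\frac d{dt}\int\omega\mathcal E=\int\omega_t\mathcal E-\int\omega_x\mu^2+2\int(\omega_xz_{xx}+\omega_{xx}z_x)\mu+2\int(\omega\mu-\omega_xz_x)f .
$$
Let $\phi(x):=1+\tanh(x/B)$, with $B\ge A$ large. For $x_0\in\R$ and $0<\eta<1$, take
$$
\omega:=\phi(x-x_0-\sigma t)+\eta\,\phi(x-\rho(t)).
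$$
Then $\omega_t\le-\sigma\omega_x$, $|\omega_{xx}|\le2\omega_x/B$ and $\omega_x\ge\eta\zeta^2/B$. Expanding $\mu$ and integrating $\omega_xzz_{xx}$ by parts, we find
\begin{align*}
\frac d{dt}\int\omega\mathcal E\le{}&-\int\omega_x\big[3z_{xx}^2+(4\la+\sigma)z_x^2+\la(\la+\sigma)z^2\big]\\
&+K(B^{-1}+\ve^{1/2})\int\omega_x(z_{xx}^2+z_x^2+z^2)+K\int|f|(|z_{xx}|+|z_x|+|z|).
\end{align*}
Recall that $\la+\sigma>0$. Fix $B$ large and take $\ve$ small. By Young's inequality and (\ref{par}),
$$
\frac d{dt}\int\omega\mathcal E\le K\int\frac{f^2}{\omega_x}\le\frac K\eta(h^2+N^2).
$$
Given $s<T$, integrate over $[s,T]$ with $x_0=(\beta-\sigma)T$:
$$
\int_{x>\beta T}\mathcal E(T)\le\int\phi\big(x-(\beta-\sigma)T-\sigma s\big)\mathcal E(s)+K\eta+\frac K\eta\int_s^{+\infty}(h^2+N^2).
$$
As $T\to+\infty$, the first term on the right tends to zero by dominated convergence. Next let $s\to+\infty$, using (\ref{glob}), and finally let $\eta\to0$. This proves that $\|z(t)\|_{H^1(x>\beta t)}\to0$. Since $\rho(t)-\beta t\to+\infty$, also $N(t)\to0$.
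\end{proof}

\section{Proof of the Main Theorems}\label{S5}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Choose $\tilde T>0$ with $\int_{\tilde T}^{+\infty}h\le\ve$. By (\ref{slow}), (\ref{vel}) and Lemma \ref{alt},
\be\label{wz}
\|w^+(t)-z(t)\|\le K\ve\quad\hbox{for }t\ge\tilde T,\qquad\lim_{t\to+\infty}\|w^+(t)-z(t)\|=0 .
\ee
Part (2) follows from Lemma \ref{as} and (\ref{par}).

Next, expanding the energy and using (\ref{taylor}),
$$
g(1)M[Q]=E_a[R+z]=\bar a^{-q}g(c)M[Q]+E_a[z]+O(h+N).
$$
Since $\la>0$ and $z$ is small, $\nu\|z\|^2\le E_a[z]\le K\|z\|^2$. Letting $t\to+\infty$ and using (\ref{cinf}), we obtain
\be\label{gap}
\nu\limsup_{t\to+\infty}\|w^+(t)\|^2\le g(c_\infty)-g(c^+)\le K\ve .
\ee
Recall that $c^+=c_\infty+o(1)$. By (\ref{gp}), $g'(c_\infty)$ is negative if $\la<\tilde\la$ and positive if $\la>\tilde\la$. In these cases (\ref{gap}) gives (\ref{scal}) and $|c^+-c_\infty|\le K\ve$. If $\la=\tilde\la$, then $g'(c_\infty)=0>g''(c_\infty)$, and (\ref{gap}) gives $|c^+-c_\infty|\le K\ve^{1/2}$. Now (\ref{stab}) follows from (\ref{glob}), (\ref{vel}) and (\ref{wz}).

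We turn to the size of $\tilde T$ when $\la\ne\tilde\la$. By Lemma \ref{time}(2) with a small fixed $\eta$, and (\ref{vel}), we have $|\rho'-c_\infty+\la|\le\frac12|c_\infty-\la|$ for $t\ge K_\eta/\ve$. Also $|\rho(K_\eta/\ve)|\le K/\ve$, by Lemma \ref{time}(1) and $|\rho'|\le K$. Hence $h\le K\ve e^{-\nu\ve t}$ for these times, and $\tilde T=K\ve^{-1}|\log\ve|$ is admissible.

Finally, our $\rho$ is of class $C^1$. We may replace it by a $C^\infty$ function $\tilde\rho$ with $|\tilde\rho-\rho|+|\tilde\rho'-\rho'|\le\ve e^{-|t|}$, which affects none of the conclusions.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We keep the parameters of Proposition \ref{main}.

\smallskip
\noindent{\bf Step 1. The integral of the soliton varies.} Let
$$
I(t):=\int R=\bar a^{-q/2}c^{\theta-1/4}\int Q,\qquad\mathcal I(b):=b^{-q/2}C(b)^{\theta-1/4}.
$$
The definition of $C$ gives $\mathcal I^2C^{1/2}(\la-\la_0C)=g(1)$. If $\mathcal I$ were constant on $(1,b_0]$, the continuous function $C$ would take finitely many values. It would then be constant, and so would $b^{-q/2}$, which is false. By Lemma \ref{time}(1), there are thus times $t_1,t_2$ with
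$$
|t_1|+|t_2|\le K/\ve,\qquad|I(t_1)-I(t_2)|\ge2\nu_0,
$$
where $\nu_0>0$ is independent of $\ve$.

Let $\xi(t):=\ve(\rho(t)+\la t)$. By (\ref{vel}) and (\ref{slow}), $\xi'=\ve c+O(\ve^{3/2})$ and $|I'|\le K\ve$. So $I$ is a Lipschitz function of $\xi$, uniformly in $\ve$. Fix $\varphi\in C_c^\infty(\R)$, nonnegative and of integral one, and define $\chi\in C_c^\infty(\R)$ by
$$
\chi'=\varphi(\cdot-\xi(t_1))-\varphi(\cdot-\xi(t_2)).
$$
If $\varphi$ is supported close enough to $0$, independently of $\ve$, then
\be\label{jump}
\Big|\int_\R I\,\chi'(\xi)\,\xi'\,dt\Big|\ge\nu_0 .
\ee
The $C^3$ norm of $\chi$ and the diameter of its support are bounded uniformly in $\ve$.

\smallskip
\noindent{\bf Step 2. Detection of the shelf.} Set $Y(t):=\int u(t,x)\chi(\ve(x+\la t))\,dx$. We have $\|a_\ve u^m-\bar aR^m\|_{L^1}\le K\ve^{1/2}$ because $m\ge2$, and $\int\bar aR^m=cI$ by the equation of $R$. Therefore (\ref{eq}) gives
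\begin{align*}
Y'&=\ve^3\int u\,\chi'''(\xi+\ve y)+\ve\int a_\ve u^m\chi'(\xi+\ve y)\\
&=\ve cI\chi'(\xi)+O(\ve^{3/2})=I\chi'(\xi)\xi'+O(\ve^{3/2}).
\end{align*}
Let $T:=\ve^{-5/4}$. The points $\xi(-T)$ and $\xi(T)$ lie on opposite sides of the support of $\chi$, at distance at least $\nu\ve^{-1/4}$ from it. By (\ref{jump}),
$$
|Y(T)-Y(-T)|\ge\nu_0-K\ve^{1/4}.
$$
At the times $-T$ and $T$, the soliton contributes $o(1)$ to $Y$, and $z$ contributes at most $K\ve^{-1/2}\|z\|$ by the Cauchy-Schwarz inequality. Hence
\be\label{two}
\|z(-T)\|^2+\|z(T)\|^2\ge\nu\ve .
\ee

\smallskip
\noindent{\bf Step 3. Conclusion.} By Lemma \ref{time}(2), $\int_{|t|\ge T}h\,dt=o(1)$. Applying (\ref{key}) on $(-\infty,-T]$ and on $[T,+\infty)$, we get
$$
\|z(-T)\|^2=o(\ve),\qquad\|z(T)\|^2\le K\inf_{t\ge T}\|z(t)\|^2+o(\ve).
$$
With (\ref{two}) and (\ref{wz}), this proves (\ref{low}). Then (\ref{gap}) gives $g(c_\infty)-g(c^+)\ge\nu\ve$. The lower bounds on $c^+$ follow by expanding $g$ at $c_\infty$, and by using $c^+\ge\la$ (Lemma \ref{alt}) when $\la=\tilde\la$.
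\end{proof}

\begin{rem}[The cubic case]
For $m=3$ and $\la>\tilde\la$, the integral $I(t)$ has the same limit $\int Q$ at both ends of time. The total integral of $u$ thus detects no defect in this case. This is why Step 1 uses two times inside the interaction.
\end{rem}

\end{document}
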